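\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage[font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\defn}[1]{\textbf{\textit{#1}}}
\newcommand*{\eps}{\varepsilon}

\begin{document}

\title{Optimal Inapproximability of Minimum-Area Polygonization, \\
  via Hamiltonicity in Grid Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that the minimum area of a simple polygon with $n$ given vertices
  cannot be approximated in polynomial time within any constant factor,
  or even within $2^{n^c}$ for any constant $c$, unless P${}={}$NP.
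  This confirms a conjecture of Fekete.
  If the points lie in an $L \times L$ integer grid, we show that it is NP-hard
  to distinguish minimum area at most $L^{\eps}$ from minimum area at least
  $L^{2-\eps}$, even when no three points are collinear and $L$ is polynomial
  in~$n$. An arbitrary polygon through the points is a $2L^2$-approximation,
  so the exponent is the best possible.
  Our reduction is parsimonious, which shows in addition that finding a polygon
  of at most a given area is ASP-complete.
  The proof treats a polygon of very small area as the boundary of a tree,
  and uses one T-metacell to make that tree encode a Hamiltonian cycle
  in a subgraph of the grid.
\end{abstract}

\section{Introduction}

A \defn{polygonization} of a finite point set $P$ in the plane is a simple
polygon whose vertex set is exactly~$P$.
Its two most basic measures are perimeter and area.
Minimizing the perimeter is the Euclidean Traveling Salesman Problem,
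which has a polynomial-time approximation scheme \cite{Arora,Mitchell99}.
Minimizing and maximizing the area are the problems \defn{Min-Area} and
\defn{Max-Area}.
Fekete, in part with Pulleyblank, proved both of them NP-hard
\cite{Fekete92,FP,Fekete00}.
He also gave a $\frac12$-approximation for Max-Area, by showing how to enclose
half of the convex hull \cite{Fekete92,FP}.
The two problems were later the subject of the first Computational Geometry
Challenge, which produced a range of heuristics and exact solvers
\cite{Challenge}.

How well can Min-Area be approximated?
Fekete conjectured that it has no polynomial-time approximation algorithm unless
P${}={}$NP; the question is recorded in Mitchell's survey \cite{Mitchell00}.
The existing hardness proof says little about it.
By Pick's Theorem, a polygon on $n$ integer points has area at least $n/2-1$,
and the proof in \cite{Fekete00} shows that it is hard to decide whether this
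value is attained. That gives a ratio of only $1+\Theta(1/n)$.
We know of no earlier result that excludes even a polynomial-time approximation
scheme.

Our starting point is work of the MIT Hardness Group \cite{MIT} on
Hamiltonicity in grid graphs.
Building on Tree-Residue Vertex-Breaking \cite{TRVB}, they regard a Hamiltonian
cycle as the boundary of a tree made of narrow tentacles.
In the hard instances that result, every degree-3 vertex has one forced edge and
chooses between its other two.
A further reduction then needs just one gadget for such a vertex, called a
\defn{T-metacell} (a notion they extend from Tang \cite{Tang}).
They prove that these instances are \defn{ASP-complete} \cite{YatoSeta}:
every NP search problem reduces to them in polynomial time, with a
polynomial-time bijection between solutions.

\subsection{Our Results}

We prove Fekete's conjecture, and determine the best exponent in an
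approximation ratio for Min-Area that depends on the size of the grid.
For every $\eps>0$, given points in $\{0,\dots,L\}^2$, it is NP-hard to
distinguish whether some polygonization has area at most $L^\eps$ or all of them
have area at least $L^{2-\eps}$ (Theorem~\ref{thm:gap}).
In the worst case, then, no efficient algorithm does much better than returning
an arbitrary polygonization.
The number of points in our construction does not depend on~$L$, so we also rule
out ratios $2^{n^c}$.
Finally, the polygons of small area correspond bijectively to Hamiltonian
cycles, which gives ASP-completeness (Theorem~\ref{thm:asp}).
All of these results hold for points in \defn{general position}, meaning that no
three are collinear. See Table~\ref{tbl:results}.

\begin{table}
  \centering
  \renewcommand{\arraystretch}{1.35}
  \begin{tabular}{|l|c|c|}
    \hline
    \textbf{Min-Area} & \textbf{Previously} & \textbf{This paper} \\ \hline
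    NP-hard ratio, $n$ points
      & $1+\Theta(1/n)$ \cite{Fekete00}
      & $2^{n^c}$ for every $c$ [\S\ref{sec:approx}] \\ \hline
    Ratio on an $L\times L$ grid
      & $2L^2$ is trivially achievable
      & $L^{2-\eps}$ is NP-hard [\S\ref{sec:approx}] \\ \hline
    Area at most a given bound
      & NP-complete \cite{Fekete00}
      & ASP-complete [\S\ref{sec:another}] \\ \hline
  \end{tabular}
  \caption{Old and new bounds for minimum-area polygonization.}
  \label{tbl:results}
\end{table}

We use both the tree viewpoint and the T-metacells of \cite{MIT}.
In Section~\ref{sec:connections}, we turn a drawing of a graph into a point set
whose polygonizations of small area are the boundaries of noncrossing spanning
trees of the drawing.
Each degree-3 vertex becomes a small triangle, and each edge becomes a row of
nearly collinear points.
We can stretch the drawing by a factor $N$ without changing the area of the
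intended polygons.
If there is no suitable tree, however, every polygonization contains a triangle
whose area grows like~$N^2$.
In Section~\ref{sec:frames}, we prove the tree problem hard using a T-metacell
whose two optional exits cross each other.
Section~\ref{sec:applications} combines the two steps.

Two ingredients have further precedents.
Finding a noncrossing spanning tree in a drawing is known to be NP-hard
\cite{KLN,JW}; we need a special case with an extra counting property,
which the forced edges of \cite{MIT} supply.
Placing many points on a line in order to force its use is standard in covering
problems, and Grelier \cite{Grelier} relates covering by noncrossing segments to
minimum convex partition.
The only hardness result that our proofs assume is Theorem~\ref{thm:mit}.

\section{Connections Between Trees and Polygons}
\label{sec:connections}

We first describe the drawings that we can simulate.

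\begin{definition}
  A \defn{frame} is a straight-line drawing of a simple graph, with vertices at
  integer points in general position, that has the following properties.
  \begin{itemize}
    \item Every vertex is either a \defn{tip} of degree~1 or a \defn{junction} of
      degree~3. Each junction lies in the interior of the triangle formed by its
      neighbors.
    \item Every edge is either a \defn{link} between two junctions or a
      \defn{stub} between a junction and a tip. No edge crosses a stub.
  \end{itemize}
  An \defn{arm} is a junction together with one of its three edges.
\end{definition}

By general position, the line of an edge contains no third vertex.
In particular, different edges have different lines.

\begin{definition}
  A \defn{noncrossing tree} of a frame is a set of pairwise noncrossing links
  that forms a spanning tree on the junctions.
  A frame with $J\ge2$ junctions is \defn{tight} if every set of pairwise
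  noncrossing links has size at most $J-1$.
\end{definition}

The rest of this section proves the following theorem.

\begin{theorem}\label{thm:connection}
  Let $\Gamma$ be a tight frame with $J$ junctions and coordinates of absolute
  value at most $B$, where $B\ge J$. Let $n=3J(2J+3)$.
  We can compute an integer $M\ge\max\{n,50\}$, bounded by a polynomial in~$B$,
  with the following property.
  For every integer $N\ge50M^3$ we can construct, in time polynomial in $B$ and
  $\log N$, a set $P\subset\{0,\dots,4MN\}^2$ of $n$ points in general position
  such that:
  \begin{enumerate}[(i)]
    \item Each noncrossing tree $F$ of $\Gamma$ gives a polygonization $\Pi_F$ of
      $P$ with area at most $4M^3$. Each of $F$ and $\Pi_F$ can be computed from
      the other in polynomial time.
    \item If $P$ has a polygonization with area less than $N^2/4$, then $\Gamma$
      has a noncrossing tree.
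    \item Every polygonization of $P$ with area less than $N/4$ equals $\Pi_F$
      for some noncrossing tree~$F$.
  \end{enumerate}
\end{theorem}

\subsection{The Point Set}

We place three points for each junction and $2J+2$ points for each arm,
for a total of~$n$.

\paragraph{Hubs.}
Let $u$ be a junction. Let $d_0,d_1,d_2$ be the vectors from $u$ to its neighbors
in counterclockwise order, with indices modulo~3.
The integers $\lambda_i=\det(d_{i+1},d_{i+2})$ are positive, because $u$ is
inside the triangle of its neighbors, and they satisfy
$\lambda_0d_0+\lambda_1d_1+\lambda_2d_2=0$.
We can therefore define $t_0(u)=0$ and $t_{i+1}(u)=t_i(u)+\lambda_id_i$.

Let $C$ be the smallest integer greater than $2|t_i(u)|$ for all $u$ and~$i$.
Write $\rho(x,y)=(y,-x)$ for clockwise rotation by a right angle.
The \defn{hub} of $u$ is the triangle with \defn{corners}
\[
  c_i(u)=Nu+C\rho(u)+t_i(u), \qquad i=0,1,2.
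\]
Its side from $c_i(u)$ to $c_{i+1}(u)$ points in direction $d_i$, and has the hub
on its left.
We call this directed side the \defn{base} of the corresponding arm;
see Figure~\ref{fig:hub}.

\begin{figure}
  \centering
  \begin{tikzpicture}[scale=0.85,baseline=0pt]
    \foreach \ang in {0,120,240} {
      \begin{scope}[rotate=\ang]
        \filldraw[fill=blue!20] (210:0.7) -- (330:0.7) -- (3,-0.85) -- cycle;
        \draw[dashed,->] (330:0.7) -- (3,-0.35);
      \end{scope}
    }
    \filldraw[fill=yellow!50] (210:0.7) -- (330:0.7) -- (90:0.7) -- cycle;
    \foreach \ang in {90,210,330} \fill (\ang:0.7) circle (2pt);
    \node at (3.35,-0.3) {$d_0$};
    \node at (-1.3,3.05) {$d_1$};
    \node at (-2.1,-2.6) {$d_2$};
  \end{tikzpicture}
  \hspace{1.5cm}
  \begin{tikzpicture}[baseline=-10pt]
    \filldraw[fill=blue!20] (0,-1) -- (0,0) -- (0.25,0.19) -- (0.5,0.36) --
      (0.75,0.51) -- (4.25,0.51) -- (4.5,0.36) -- (4.75,0.19) -- (5,0) --
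      (5,-1.4) -- cycle;
    \draw[dotted] (0,0) parabola bend (2.5,1) (5,0);
    \draw[very thick] (0,-1) -- (0,0) (5,0) -- (5,-1.4);
    \foreach \x/\y in {0/-1,0/0,0.25/0.19,0.5/0.36,0.75/0.51,
                       4.25/0.51,4.5/0.36,4.75/0.19,5/0,5/-1.4}
      \fill (\x,\y) circle (1.6pt);
    \node[left] at (0,-1) {$a$};
    \node[left] at (0,0) {$a'$};
    \node[right] at (5,0) {$b$};
    \node[right] at (5,-1.4) {$b'$};
  \end{tikzpicture}
  \caption{Left: a hub, with a long thin piece attached to each base (schematic).
    Right: the bases and beads of a link, in the coordinates $(\tau,\sigma)$.
    Increasing $N$ shears this polygon without changing its area.}
  \label{fig:hub}
\end{figure}

\paragraph{Coordinates along an edge.}
For each edge $e$, name its endpoints $u$ and $v$ so that $u$ is a junction,
and let $d=v-u$.
The base of $e$ at $u$ runs from a corner $a$ to a corner $a'=a+\lambda d$ with
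$\lambda>0$.
If $v$ is a junction, then the base of $e$ at $v$ runs from a corner $b$ to a
corner $b'=b-\mu d$ with $\mu>0$.
If $v$ is a tip, we let $b=Nv+C\rho(v)$, an auxiliary point that will not be
in~$P$.
In both cases $b-a'=Nd+C\rho(d)+t$, where $t$ is independent of $N$ and $|t|<C$.
Since $|d|\ge1$,
\begin{equation}\label{eq:shear}
  \det(d,\,b-a')=-C|d|^2+\det(d,t)
  \quad\text{is negative and independent of $N$.}
\end{equation}
Thus
\[
  \varphi_e(\tau,\sigma)=a'+\tau(b-a')+\sigma d
\]
is an affine coordinate system.
In it, $a,a',b,b'$ have coordinates $(0,-\lambda)$, $(0,0)$, $(1,0)$, $(1,-\mu)$.
By \eqref{eq:shear}, the open half-plane to the right of the base at $u$ is
$\tau>0$, so the hub of $u$ lies in $\tau\le0$.
For a link, the open half-plane to the right of the base at $v$ is $\tau<1$,
so the hub of $v$ lies in $\tau\ge1$.

\paragraph{Candidates.}
Let $Q=18B^2n^2$. We will take the remaining points from the parabola
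$\varphi_e(\tau,\tau(1-\tau))$.
The \defn{candidates} of the arm at $u$ are its points with $\tau=j/Q$ for
$j=1,\dots,2n^2$.
If $e$ is a link, the candidates of the arm at $v$ are those with $\tau=1-j/Q$
for the same values of~$j$.

By these formulas, each corner and each candidate has the form $Ns+o$, where $s$
and $o$ do not depend on~$N$. We call $s$ its \defn{site} and $o$ its
\defn{offset}.
The site of a corner is its junction, and the site of a candidate is the point
$(1-\tau)u+\tau v$ of its edge.
If another edge crosses $e$ at $(1-\tau)u+\tau v$, then Cramer's rule shows that
$\tau$ is a fraction with denominator at most $8B^2$.
Since $2n^2/Q=1/(9B^2)$, we have the following property.
\begin{equation}\label{eq:early}
  \parbox{0.85\linewidth}{Moving from a junction along an edge, we pass the sites
  of all candidates of that arm strictly before reaching any crossing or the
  midpoint.}
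\end{equation}

Now scale the frame and all of these points by $Q^2$, keeping the same notation.
All sites and offsets become integer vectors.
Their coordinates, and those of the frame, are bounded in absolute value by a
polynomial in~$B$. Let $M\ge\max\{n,50\}$ be such a bound, and fix $N\ge50M^3$.
All points lie in $[-2MN,2MN]^2$, so a final translation will put them in the
required grid.

\begin{lemma}\label{lem:sizes}
  For corners or candidates $x,y,z$, expand
  $\det(y-x,z-x)=\alpha N^2+\beta N+\gamma$ in terms of their sites and offsets.
  Then $\alpha=0$ exactly when the three sites lie on a common line.
  The triangle $xyz$ has area
  \begin{itemize}
    \item at least $N^2/4$, if $\alpha\ne0$;
    \item at least $N/4$, with orientation given by the sign of $\beta$,
      if $\alpha=0$ and $\beta\ne0$;
    \item at most $4M^2$, if $\alpha=\beta=0$.
  \end{itemize}
  If $x$ and $y$ both have site $u$ and $z$ has site $s$, then $\alpha=0$ and
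  $\beta=\det(y-x,s-u)$.
\end{lemma}

\begin{proof}
  The statements about $\alpha$ and $\beta$ follow from bilinearity.
  All three coefficients are integers, with $|\beta|\le16M^2$ and
  $|\gamma|\le8M^2$. Hence $|\beta N+\gamma|<N^2/2$ and $|\gamma|<N/2$.
  The area is half the absolute value of the determinant.
\end{proof}

\paragraph{Beads.}
The corners are in general position. Indeed, three corners of one hub form a
triangle, and corners of three different hubs have $\alpha\ne0$.
Otherwise we have the two ends of a base of some edge $e$, and a corner of
another hub. Then $\beta\ne0$ unless this hub belongs to the other endpoint
of~$e$, and in that case the third point has a different $\tau$-coordinate from
the first two.

We complete $P$ by choosing $2J+2$ candidates from each arm, which we call its
\defn{beads}. We choose them one at a time, rejecting a candidate if it lies on a
line through two points already in $P$, or if its site lies on the line of
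another edge.
A line meets a parabola at most twice, so at each step we reject at most
$n(n-1)+3J<2n^2$ candidates of the current arm, and a choice remains.

The resulting set $P$ is in general position.
The site of a bead lies on the line of only one edge, and two points of $P$ have
the same site only if they are corners of the same hub.
For each edge, the beads and the ends of the bases are in convex position,
as is clear in the coordinates $(\tau,\sigma)$.

\subsection{From Trees to Polygons}

\begin{proof}[Proof of Theorem~\ref{thm:connection}(i)]
  Given a noncrossing tree $F$, let $\Pi_F$ be the union of the following convex
  pieces:
  \begin{itemize}
    \item every hub;
    \item for each link in $F$, the convex hull of its two bases and all its
      beads;
    \item for each arm whose edge is not in $F$, the convex hull of its base and
      its beads.
  \end{itemize}
  We first determine how these pieces intersect.
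  The \emph{shadow} of a piece is the convex hull of the sites of its vertices.
  It is a junction, a link of $F$, or an initial part of an edge.
  By \eqref{eq:early}, and because $F$ is noncrossing, two shadows can meet only
  at a junction.

  Suppose two shadows are disjoint. They are points or segments with integer
  endpoints and length at most $2\sqrt2M$, so their distance is at least
  $1/(2\sqrt2M)$.
  After scaling by $1/N$, each piece lies within distance $\sqrt2M/N$ of its
  shadow. Since $N>8M^2$, the two pieces are disjoint.

  Next consider the four pieces whose shadows contain a junction $u$: the hub,
  and pieces $S_0,S_1,S_2$ in directions $d_0,d_1,d_2$.
  Let $\ell_i$ be the directed line of the $i$th base.
  Each vertex of $S_i$ outside this base is strictly right of $\ell_i$, by its
  $\tau$-coordinate.
  It is also strictly left of $\ell_{i-1}$ by Lemma~\ref{lem:sizes}, since the
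  relevant $\beta$ is a positive multiple of $\det(d_{i-1},d_i)>0$.
  The base itself is on $\ell_i$ and weakly left of $\ell_{i-1}$.
  By convexity, all of $S_i$ outside this base is strictly right of $\ell_i$ and
  strictly left of $\ell_{i-1}$.
  So $S_i$ meets the hub exactly in its base.
  Moreover $\ell_i$ separates the parts of $S_i$ and $S_{i+1}$ outside the hub,
  so these two pieces share only a corner.

  Because $F$ is a spanning tree, adjacency along bases arranges the pieces in a
  tree. Start from one hub and add the pieces in breadth-first order.
  Each new piece meets the current union in exactly one common side, so the union
  remains a simple polygon and keeps all of its vertices.
  Thus $\Pi_F$ is a polygonization of~$P$.

  Triangulating the pieces gives $n-2$ triangles. Each is a hub, or has three
  vertices whose coordinates in one system $\varphi_e$ do not depend on~$N$.
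  By \eqref{eq:shear}, all of them have $\alpha=\beta=0$.
  The total area is therefore at most $4M^2(n-2)\le4M^3$.
  Finally, a link belongs to $F$ exactly when some side of $\Pi_F$ joins beads of
  its two arms, so we can recover~$F$.
\end{proof}

\subsection{From Polygons to Trees}

Let $\Pi$ be a polygonization of $P$ with area less than $N^2/4$, and fix a
triangulation of $\Pi$ by diagonals.
By Lemma~\ref{lem:sizes}, the three sites of every triangle lie on a line.
Call a diagonal \defn{short} if its ends have the same site, so that it is a side
of a hub.
Cutting $\Pi$ along the short diagonals of the triangulation produces simple
polygons, which we again call \defn{pieces}.
The pieces at a vertex divide its interior angle along the short diagonals at
that vertex.
In particular, each bead belongs to exactly one piece, and two different pieces
can meet only at points of hubs.

A triangle whose three sites coincide is a hub, and forms a piece by itself.
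The sites of any other triangle determine a unique line, and two triangles
sharing a diagonal that is not short determine the same line.
So each piece that is not a hub has a unique line containing all its sites.
We call such a piece a \defn{needle} on that line.
A needle \defn{touches} a junction $u$ if one of its vertices is a corner of the
hub of~$u$.
Let $I$ be the bipartite graph of this relation between needles and junctions.

\begin{lemma}\label{lem:budget}
  The graph $I$ is connected, and there are at most $2J+1$ needles.
  If there are exactly $2J+1$, then every junction is touched by three needles,
  each of which has a short diagonal of that junction's hub as a side.
\end{lemma}

\begin{proof}
  We claim that at most three needles touch a junction.
  Consider the number of sides of its hub that are diagonals of the
  triangulation.
  \begin{description}
    \item[None:] Each of the three corners belongs to one piece.
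    \item[One:] The ends of this diagonal belong to the same two pieces, and the
      third corner belongs to one piece.
    \item[Two:] The common end of these diagonals belongs to three pieces, and
      these include all pieces at the other two corners.
    \item[Three:] The hub is a piece, and every other piece at a corner lies
      across one of its three sides.
  \end{description}
  Thus $I$ has at most $3J$ edges.

  Call an edge $Su$ of $I$ \emph{strong} if $S$ has a short diagonal of the hub of
  $u$ as a side.
  The pieces are connected across short diagonals, and no two hubs are adjacent,
  so any two needles are joined in $I$ by a path of strong edges.
  Every junction is touched by a needle: a corner of its hub belongs to some
  piece, and if that piece is the hub, then it has a neighboring needle.
  Hence $I$ is connected.

  If there are $m$ needles, it follows that $m+J-1\le3J$.
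  In the case of equality, $I$ is a tree in which every junction has degree~3.
  Then each edge of $I$ lies on the unique path between some two needles,
  so each edge is strong.
\end{proof}

The \defn{end} of an edge $e$ at a junction $u$ consists of the three corners at
$u$ and the beads of the arm of $e$ at~$u$.
Every vertex of a needle on the line of $e$ belongs to an end of~$e$.
Let $F$ be the set of links $e$ such that some needle on the line of $e$ has a
vertex in each of the two ends of~$e$.

\begin{lemma}\label{lem:nocross}
  No two links of $F$ cross.
\end{lemma}

\begin{proof}
  For a link $e=uv$, define the affine function $h_e(x)=\det(v-u,\,x/N-u)$.
  At a point of $P$ with site $s$, its value differs from the integer
  $\det(v-u,s-u)$ by at most $4M^2/N<\frac12$.

  Suppose $e,f\in F$ cross, and let $S,S'$ be needles witnessing their membership
  in~$F$. They are different, since their lines are different.
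  Use $(h_e,h_f)$ as coordinates in the plane.
  The needle $S$ lies in the strip $|h_e|<\frac12$.
  By \eqref{eq:early}, the sites of the two ends of $e$ are strictly on opposite
  sides of the line of~$f$, so $S$ has a vertex with $h_f<-\frac12$ and a vertex
  with $h_f>\frac12$.
  Hence $S$ contains a path that crosses the square $[-\frac12,\frac12]^2$ from
  bottom to top.
  Likewise $S'$ contains a path that crosses it from left to right,
  so $S$ and $S'$ meet in this square.

  No junction lies on the lines of both $e$ and $f$.
  So each hub differs by less than $\frac12$ in both coordinates from an integer
  point other than $(0,0)$, and misses the square.
  This contradicts the fact that different pieces meet only at points of hubs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connection}(ii)]
  Each arm has $2J+2$ beads, and there are at most $2J+1$ needles.
  So for each arm we can select a needle containing two of its beads.
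  This needle is on the line of the arm's edge.
  Two arms can select the same needle only if they are the two arms of a link
  in~$F$.
  By Lemma~\ref{lem:nocross} and tightness, $|F|\le J-1$.
  The number of different selected needles is therefore at least
  \[
    3J-|F|\ \ge\ 2J+1.
  \]
  By Lemma~\ref{lem:budget}, equality holds throughout.
  Thus $|F|=J-1$, every needle is selected, and the two arms of each link in $F$
  select the same needle.

  In particular, each needle is on the line of an edge $e$.
  It can touch only endpoints of $e$, and it touches both only if $e\in F$.
  Since $I$ is connected, $F$ connects all the junctions.
  So $F$ is a noncrossing tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:connection}(iii)]
  Suppose further that $\Pi$ has area less than $N/4$.
  We show that its pieces are those of~$\Pi_F$.
  By the preceding proof, the line of a stub or of a link in $F$ has exactly one
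  needle, which must contain all the beads of that edge.
  The line of any other link has exactly two needles, one selected by each arm.
  Neither has vertices in both ends, so each contains exactly the beads of its
  own arm and does not touch the opposite junction.
  Consequently, the three needles touching a junction $u$ are those selected by
  its three arms.

  Let $S$ be one of them, on the line of an edge $e$.
  By Lemma~\ref{lem:budget}, $S$ has a short diagonal $xy$ of the hub of $u$ as a
  side. The triangle of $S$ on this side is not the hub, so its third vertex has
  a site $s\ne u$ on the line of~$e$.
  Its area is less than $N/4$, so Lemma~\ref{lem:sizes} gives $\det(y-x,s-u)=0$.
  Thus $xy$ is parallel to $e$, and is the base of this arm.

  It follows that all three sides of every hub are diagonals, so every hub is a
  piece. The base $xy$ separates $S$ from the third corner of the hub,
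  which is therefore not a vertex of~$S$.
  Each needle now has the same vertex set as the corresponding piece of $\Pi_F$.
  That set is in convex position, so it has only one polygonization.
  Hence $\Pi=\Pi_F$.
\end{proof}

\section{ASP-Completeness of Noncrossing Trees in Tight Frames}
\label{sec:frames}

Consider a graph whose vertices are all the integer points of a rectangle and
whose edges are some of the unit segments between them.
At a vertex of degree~3, two of the edges are collinear; following \cite{MIT},
we call them \defn{side} edges.
An edge is \defn{forced} if it has an endpoint of degree~2.
Every Hamiltonian cycle contains every forced edge.

\begin{theorem}[{\cite[Section~4.2]{MIT}}]\label{thm:mit}
  For undirected graphs of this kind with maximum degree~3, in which each vertex
  of degree~3 has a forced side edge, finding a Hamiltonian cycle is
  ASP-complete.
\end{theorem}

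At a degree-3 vertex, a Hamiltonian cycle uses the forced side edge and just one
of the other two. Our T-metacell extends those two edges past the vertex,
so that they cross.

\begin{theorem}\label{thm:frames}
  Finding a noncrossing tree is ASP-complete for tight frames whose coordinates
  are bounded by a polynomial in the number of junctions.
\end{theorem}

\begin{proof}
  Let $G=(V,E)$ be a graph as in Theorem~\ref{thm:mit}.
  We may assume that every vertex has degree at least~2. Otherwise $G$ has no
  Hamiltonian cycle, and we replace it by two disjoint 4-cycles on a $2\times4$
  array of points.

  Scale $G$ by 20, and center a copy of the gadget in Figure~\ref{fig:metacell}
  at each vertex.
  Rotate or reflect the copy so that, in its own coordinates, the vertex has a
  west edge and no south edge.
  For a vertex of degree~3, take the west edge to be a forced side edge.
  The gadget has four junctions
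  \[
    w=(-7,0),\qquad r=(-5,1),\qquad p=(-3,0),\qquad p'=(0,-3),
  \]
  and three \emph{inner links} $wr$, $rp$, $pp'$.
  It has stubs from $w$ to $(-7,-1)$, from $r$ to $(-5,2)$, and from $p'$ to
  $(1,-5)$.
  Its west, east, and north \emph{ports} are $w$, $p$, and $p'$, respectively.

  \begin{figure}
    \centering
    \begin{tikzpicture}[scale=0.42]
      \draw[very thick] (-10,0) -- (-7,0) -- (-5,1) -- (-3,0) -- (0,-3);
      \draw[very thick,red] (-3,0) -- (7,0);
      \draw[very thick,red] (0,-3) -- (0,5);
      \draw (-7,0) -- (-7,-1) (-5,1) -- (-5,2) (0,-3) -- (1,-5);
      \foreach \x/\y in {-7/0,-5/1,-3/0,0/-3} \fill (\x,\y) circle (6pt);
      \foreach \x/\y in {-7/-1,-5/2,1/-5}
        \filldraw[fill=white] (\x,\y) circle (5pt);
      \node at (-7.3,0.8) {$w$};
      \node at (-5,0.1) {$r$};
      \node at (-2.7,0.8) {$p$};
      \node at (1,-2.8) {$p'$};
      \node[left] at (-10,0) {west};
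      \node[right] at (7,0) {east};
      \node[above] at (0,5) {north};
    \end{tikzpicture}
    \caption{The T-metacell. Junctions are black and tips are white.
      The west exit is forced, and at most one of the two red exits can be used.}
    \label{fig:metacell}
  \end{figure}

  For each edge of $G$, join the two corresponding ports by a single
  \emph{outer link}, which runs along the line of that edge.
  If a vertex has no east edge, add a stub from $p$ to $(-2,0)$.
  If it has no north edge, add a stub from $p'$ to $(0,-2)$.
  Finally, choose one corner $g$ of the rectangle. Its two edges are west and
  north in the coordinates of its gadget.
  In this gadget only, replace $pp'$ by stubs from $p$ to $(-2,-1)$ and from $p'$
  to $(-1,-2)$.

  Each junction lies inside the triangle of its neighbors, because its three edge
  directions span the plane and have a positive combination equal to zero:
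  \begin{align*}
    w&: \ 2(-1,0)+(2,1)+(0,-1)=0, & r&: \ (-2,-1)+(2,-1)+2(0,1)=0,\\
    p&: \ (-2,1)+(1,-1)+(1,0)=0,  & p'&: \ (-1,1)+(0,1)+(1,-2)=0.
  \end{align*}
  No vertex lies on an edge not incident to it.
  The only crossings are between the east and north outer links at each degree-3
  vertex of~$G$.

  We next move the vertices into general position.
  They are integer points and the edges have bounded length.
  So there is an absolute constant $\eta>0$ such that moving every vertex by at
  most $\eta$ preserves which edges cross, and keeps each junction inside the
  triangle of its neighbors.
  Let $m$ be the number of vertices of the drawing, and scale it by
  $\lceil2m^2/\eta\rceil$.
  Move each vertex in turn by a vector in $\{0,\dots,m^2-1\}^2$, avoiding all
  lines through two vertices already moved.
  There are fewer than $m^2$ such lines, and each excludes at most $m^2$ of the
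  $m^4$ choices.
  We obtain a frame with $J=4|V|$ junctions and polynomially bounded coordinates.

  A noncrossing set of links contains at most two outer links at each vertex
  of~$G$, and so at most $|V|$ outer links in total.
  There are $3|V|-1$ inner links.
  The set therefore has size at most $4|V|-1=J-1$, and the frame is tight.

  A noncrossing tree attains this bound. So it consists of all the inner links
  and exactly two outer links at each vertex of~$G$.
  Because it is connected, these outer links form a Hamiltonian cycle of~$G$.
  Conversely, take the outer links of a Hamiltonian cycle together with all inner
  links. The cycle uses every west edge, so no two of these $J-1$ links cross.
  Following the cycle from the west port of $g$ to the north port of $g$ shows
  that they connect all junctions. Hence they form a noncrossing tree.
  These two maps are inverse to each other and computable in polynomial time.
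\end{proof}

\section{Applications}
\label{sec:applications}

We now apply Theorem~\ref{thm:connection} to the frames of
Theorem~\ref{thm:frames}.
For these frames, $M$ is bounded by a polynomial in~$n$, and neither $M$ nor $n$
depends on~$N$. It remains only to choose~$N$.

\subsection{Approximating the Minimum Area}
\label{sec:approx}

\begin{theorem}\label{thm:gap}
  Fix $\eps>0$. Given $n$ points in general position in $\{0,\dots,L\}^2$,
  where $L$ is bounded by a polynomial in $n$, it is NP-hard to distinguish the
  following two cases:
  \begin{itemize}
    \item some polygonization has area at most $L^{\eps}$;
    \item every polygonization has area at least $L^{2-\eps}$.
  \end{itemize}
\end{theorem}

\begin{proof}
  Fix an integer $k\ge\max\{4,5/\eps\}$. Let $N=M^k\ge50M^3$ and $L=4MN$,
  so that $M^k\le L\le M^{k+2}$.
  If the frame has a noncrossing tree, then some polygonization has area at most
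  $4M^3\le M^4\le L^{4/k}\le L^\eps$.
  Otherwise every polygonization has area at least
  \[
    N^2/4\ \ge\ M^{2k-1}\ \ge\ L^{2-5/(k+2)}\ \ge\ L^{2-\eps}. \qedhere
  \]
\end{proof}

\begin{corollary}\label{cor:approx}
  Fix $\eps>0$ and a positive integer $c$. Unless P${}={}$NP, no polynomial-time
  algorithm approximates Min-Area for integer points in general position within
  any of the following factors:
  \begin{enumerate}[(i)]
    \item $L^{2-\eps}$, for points in $\{0,\dots,L\}^2$ with coordinates written
      in unary;
    \item $n^c$, with coordinates written in unary;
    \item $2^{n^c}$, with coordinates written in binary.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For (i), apply Theorem~\ref{thm:gap} with $\eps/3$.
  For the other parts, note that the ratio between the two area bounds in
  Theorem~\ref{thm:connection}(i) and~(ii) is $N^2/(16M^3)>N$.
  Take $N=50M^3n^c$ and $N=50M^3\,2^{n^c}$, respectively.
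  In the first case $N$ is polynomial in $n$, and in the second case $\log N$ is.
\end{proof}

The exponent in (i) is optimal.
One can find some polygonization by sorting the points by angle around a vertex
of their convex hull, and its area is at most $L^2$.
Every polygonization contains a triangle with integer vertices, so the minimum
area is at least~$\frac12$. This gives a $2L^2$-approximation.

\subsection{Counting and Finding Another Polygon}
\label{sec:another}

\begin{theorem}\label{thm:asp}
  Given integer points in general position and an integer $A$, finding a
  polygonization with area at most $A$ is ASP-complete, even when all numbers are
  written in unary.
\end{theorem}

\begin{proof}
  A polygonization and its area can be checked in polynomial time.
  For hardness, take $N=50M^3$ and $A=4M^3<N/4$.
  By Theorem~\ref{thm:connection}(i) and~(iii), the map $F\mapsto\Pi_F$ is a
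  bijection from noncrossing trees to polygonizations with area at most~$A$,
  computable in polynomial time in both directions.
  Now apply Theorem~\ref{thm:frames}.
\end{proof}

By the general properties of ASP-completeness \cite{YatoSeta}, counting these
polygonizations is \#P-complete. Also, for each fixed $k$, it is NP-complete to
decide whether a given list of $k$ of them omits one.

\subsection{Open Approximation Questions}

For a frame with no noncrossing tree, we show that every polygonization covers an
inverse polynomial fraction of the convex hull.
We do not know whether hardness persists when this fraction is required to be a
constant.
Our reduction also leaves open whether Max-Area has a polynomial-time
approximation scheme.

\end{document}
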